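\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\tO}{\tilde O}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1 (#2).}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{approximation}{Approximation}

\title[Sharp intermittency for a critical drift-diffusion equation]{A Critical Drift-Diffusion Equation: Sharp Intermittency Exponents via an $L^q$ Coupling with Geometric Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider diffusion in the curl of the 2d Gaussian free field and its analogue in dimensions $n\ge2$. Morfe, Otto, and Wagner coupled the increments of the expected position to a geometric Brownian motion on $\mathbf{SL}(n)$, in mean square and for small P\'eclet number. They conjectured that the higher moments of the increments grow with the same anomalous exponents as those of the geometric Brownian motion. We prove this conjecture, with matching upper bounds, for all moments of order $q\ge1$, all distances, all times, and every P\'eclet number. The proof extends the coupling to $L^q$, with a relative error that decays with the distance.
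\end{abstract}

\maketitle

\subsection{The drift-diffusion process $X$ and its expected position $u$}
Let $n\ge2$, and let $b$ be the centered stationary Gaussian vector field on $\R^n$ with spectral density
\begin{align}\label{spec}
{\rm const}(n)\,\eps^2\,I(|\xi|\le1)\Big(\id-\frac{\xi\otimes\xi}{|\xi|^2}\Big)|\xi|^{2-n},
\qquad\text{normalized by}\quad\E|b|^2=\eps^2\frac n4 .
\end{align}
This field is smooth and divergence-free, and $\eps>0$ is the P\'eclet number. We study
\begin{align*}
dX=b(X_t)dt+\sqrt2\,dW\qquad\text{and}\qquad u(x,t):=\mathbf E^xX_t .
\end{align*}
Here $\mathbf P^x,\mathbf E^x$ refer to the thermal noise $W$ with $X_0=x$, whereas $\PP,\E$ refer to $b$. We abbreviate $[Z]_q:=(\E|Z|^q)^{1/q}$ and set
\begin{align*}
\lambda(t):=\sqrt{1+\tfrac{\eps^2}{2}\ln(1+t)},\qquad\tau(t):=\ln\lambda(t),\qquad\delta(t):=\frac{\eps}{\lambda(t)} .
\end{align*}

The diffusivity of $X$ at time $t$ is of order $\lambda(t)$. The first superdiffusive bounds are due to T\'oth and Valk\'o \cite{TV}. Cannizzaro, Haunschmid-Sibitz, and Toninelli \cite{CHT} found the rate up to double logarithms, and Chatzigeorgiou, Morfe, Otto, and Wang \cite{CMOW} removed these corrections. Armstrong, Bou-Rabee, and Kuusi \cite{ABK24} proved a quenched invariance principle and large-scale regularity for log-correlated stream matrices with a finite-range decomposition; they treat a power-law regime in \cite{ABK26}. Our subject is the dependence of $u$ on the starting point, which was first analyzed by Morfe, Otto, and Wagner \cite{MOW}.

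\subsection{The geometric Brownian motion $F$}
Let $b_L$ be the part of $b$ with wave vectors $|\xi|>1/L$; it has independent increments in $L\ge1$. Writing $D$ for the Jacobian matrix, we define
\begin{align}\label{defG}
M_L:=\int_1^L\frac{r^2}{\lambda(r^2-1)}\,D\,db_r(0),\qquad dG_{L_*,L}=dM_L\,G_{L_*,L},\qquad G_{L_*,L}=\id\ \text{ for }L\le L_* ,
\end{align}
in the sense of It\^o. By \cite[Lemmas 1 and 7]{MOW}, $M$ is a Brownian motion on $\mathfrak{sl}(n)$ in the clock $\tau(L^2-1)$, and $G$ is the transpose of the geometric Brownian motion $F$ on $\mathbf{SL}(n)$ considered there:
$F^\dagger_{\tau(s),\tau(t)}=G_{\sqrt{1+s},\sqrt{1+t}}$.

For a unit vector $e$, the spherical averages of $(e\cdot\omega)^2$ and $(e\cdot\omega)^4$ are $\frac1n$ and $\frac{3}{n(n+2)}$. Hence \eqref{spec} gives $\E|dM\,e|^2=d\tau$ and $\E(e\cdot dM\,e)^2=\frac{d\tau}{n+2}$. As for isotropic Brownian flows \cite{BH,LeJan}, It\^o's formula then yields
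\begin{align}\label{momF}
[F^\dagger_{\tau_*,\tau}e]_q=e^{\beta(\tau-\tau_*)}\quad\text{for }\tau\ge\tau_*,\qquad\text{where}\quad\beta:=\frac{q+n}{2(n+2)} .
\end{align}
The natural $L^q$ size of $|x|^{-1}(u(x,T)-u(0,T))$ is therefore $\rho^\beta$, where
\begin{align*}
\rho=\rho(x,T):=\max\Big\{1,\frac{\lambda(T)}{\lambda(|x|^2)}\Big\}.
\end{align*}

\begin{theorem}\label{thm1}
Let $q\ge1$, $\kappa\in(0,1)$ and $0<\eps\le\bar\eps<\infty$. For all $x\ne0$ and $T\ge0$,
\begin{align}\label{main1}
\frac1{|x|}\big[u(x,T)-u(0,T)-F^\dagger_{\tau(|x|^2),\tau(T)}x\big]_q\lesssim\Big(\frac{\eps}{\lambda(|x|^2)}\Big)^{1-\kappa}\rho^\beta,
\end{align}
with a constant that depends only on $n,q,\kappa,\bar\eps$.
\end{theorem}

In comparison, \cite[Theorem 2]{MOW} treats $q=2$ and $\eps\ll1$, on average in time, with the relative error $\eps\lambda(|x|^2)^{1/2}$. That error grows with $|x|$, whereas the one in \eqref{main1} decays.

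The exponent $1-\kappa$ cannot be replaced by a number larger than one. Indeed, for $T=|x|=1$ we have $F=\id$, and first-order perturbation theory shows that the left-hand side is of order $\eps$ as $\eps\downarrow0$. We do not reach $\kappa=0$. In particular, for $q=2$ and $|x|\lesssim1$ the time-averaged bound of \cite{MOW} remains better by a factor $\eps^\kappa$.

\subsection{Intermittent behavior of $u$}
In the regime $\eps^2\lambda(|x|^2)\ll1$, \cite[Theorem 3]{MOW} bounds the left-hand side of \eqref{main3} below from below by $\rho^{1+\frac{n+4}{n+2}(p-1)}$. For $n>2$ this relies on the work of Kuzgun, Otto, and Wagner \cite{KOW}. That exponent is the tangent at $p=1$ of the parabola $\frac{p(2p+n)}{n+2}$, which governs the moments of $F$. The parabola itself is conjectured in \cite{MOW} to be the correct exponent, and its transfer from $F$ to $u$ is left open in \cite{KOW}.

\begin{theorem}\label{thm2}
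Under the assumptions of Theorem \ref{thm1},
\begin{align}\label{main2}
\E\Big(\frac{|u(x,T)-u(0,T)|}{|x|}\Big)^q=\rho^{\frac{q(q+n)}{2(n+2)}}\exp\big(O(\delta(|x|^2)^{1-\kappa})\big).
\end{align}
The same holds for $\E|Du(0,T)e|^q$ with $|e|=1$, setting $x=0$ on the right-hand side. Moreover, for all $p\ge1$ and $T>0$,
\begin{align}\label{main3}
\E\Big(\fint_0^Tdt\,\frac{|u(x,t)-u(0,t)|^2}{|x|^2}\Big)^p\sim\rho^{\frac{p(2p+n)}{n+2}},
\end{align}
with constants that depend only on $n,p,\bar\eps$.
\end{theorem}

Thus the last factor in \eqref{main2} is always bounded above and below, and it tends to one as $\eps\downarrow0$ or $|x|\uparrow\infty$, uniformly in $T$. Along the way we obtain $\E\mathbf E^0|X_T|^2=2n\lambda(T)T\exp(O(\delta(T)^{1-\kappa}))$.

\subsection{Strategy of Proof}
The increment $u(x,t)-u(0,t)$ is the first moment of the dipole obtained by evolving $\delta_x-\delta_0$ with the forward equation. We follow this dipole through three approximations.

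\begin{approximation}
At time $t$, the quenched transition kernel is Gaussian up to a relative error of almost $\delta(t)$, and it is Lipschitz up to a much smaller error.
\end{approximation}

\begin{approximation}
The evolution of a dipole across a range of scales is determined by one $n\times n$ matrix $J$.
\end{approximation}

\begin{approximation}
On a long block of scales, $J$ is close to an increment of $G$. The reason is that the two have the same expectation and almost the same response to a Cameron--Martin shift of $b$.
\end{approximation}

These approximations fail on rare events, which high moments could detect. We rule this out by an a priori bound, obtained by counting the scales that a Cameron--Martin shift of given norm can spoil.

The only homogenization result we import is the mean-square bound \eqref{proxy} on the proxy correctors of \cite{CMOW,MOW}. Several ideas are borrowed. The iterations in Lemmas \ref{lem:kernel} and \ref{lem:dipole} are in the spirit of Avellaneda and Lin \cite{AL}, and are close to the regularity theory of \cite{ABK24}. Estimating fluctuations through the sensitivity to the environment is familiar from \cite{GO}. The combination of a greedy partition with Borell's inequality in Section \ref{sec:apriori} is modeled on Cass, Litterer, and Lyons \cite{CLL}.

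\section{Scale-by-scale homogenization}\label{sec:hom}

\subsection{Notation and elementary estimates}
Constants may depend on $n$, $\bar\eps$ and the exponents in the statement at hand. Our large parameter and our length scale are
\begin{align*}
K(t):=\delta(t)^{-2}=\eps^{-2}+\tfrac12\ln(1+t)\qquad\text{and}\qquad\ell(t):=\sqrt{\lambda(t)t}.
\end{align*}
Note that $\lambda\lesssim K^{1/2}$ and $\eps\lambda^{-1/2}\lesssim K^{-1/4}$, and that $K$ and $\lambda$ change by bounded factors when $\ln t$ changes by at most $K$. We write $f\la g$ or $f=\tO(g)$ if $|f|\le C\ln^C(2+K)\,g$. In Sections \ref{sec:hom} and \ref{sec:gbm}, $K$ is assumed to exceed a large constant, except in Lemmas \ref{lem:elem} and \ref{lem:proxy}.

Let $P_t$ be the semigroup of $\mathcal L=\Delta+b\cdot\nabla$ and $p_t(x,y)$ its kernel. The adjoint $P_t^*$ is the semigroup for $-b$, which has the same law as $b$. Stars refer to $-b$, and primes to a perturbed drift $b'=b+h$. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$. The Cameron--Martin space $H$ consists of divergence-free fields with spectrum in the unit ball, with norm
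\begin{align*}
\|h\|_H^2={\rm const}(n)\,\eps^{-2}\int|\xi|^{n-2}|\hat h|^2d\xi .
\end{align*}
Let $\Psi$ be the stream matrix of $b$ in the Coulomb gauge with $\Psi(0)=0$, and let $Y:=\sup_y|\Psi(y)|/\ln(e+|y|)$. The following facts are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:elem}
Statements (a)--(d) hold in almost every environment and in its shifts by $H$.
\begin{itemize}
\item[(a)] We have $p_t\lesssim t^{-n/2}$, $P_t$ contracts every $L^p(\R^n)$, and $2\int_0^\infty\|\nabla P_tf\|_2^2dt\le\|f\|_2^2$.
\item[(b)] If $\mathbf P^y(|X_s-y|\ge R)\le\frac14$ for all $s\le t$ and $|y-x|\le2mR$, where $m\in\mathbb N$, then $\mathbf P^x(\sup_{s\le t}|X_s-x|\ge2mR)\le3^{-m}$.
\item[(c)] For $p<\infty$, $(\mathbf E^x\sup_{s\le t}|X_s-x|^p)^{1/p}\lesssim\sqrt t\,(1+Y)^3\ln^2(e+|x|+t)$.
\item[(d)] We have $|P_t'f-P_tf|^2(x)\lesssim(P_tf^2+P_t'f^2)(x)\,\mathbf E^x\int_0^t|h|^2(X_s)ds$. If $|\zeta(x)|\lesssim r^{-n}(1+|x-z|/r)^{-n-1}$, then
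\begin{align*}
\|(P_t'^*-P_t^*)\zeta\|_1\lesssim\sqrt t\,\min\{\|h\|_n/r,\ \|h\|_\infty\}.
\end{align*}
\item[(e)] $Y$ has Gaussian tails, and $Y(h)+\|h\|_n\lesssim\eps\|h\|_H$. If $\hat h$ is supported in $\{|\xi|\le1/r\}$, then $\|h\|_\infty\lesssim\eps\|h\|_H/r$. If it is supported in $\{|\xi|\ge1/r\}$, then $h$ has a stream matrix with $\|\Psi_h\|_2\lesssim\eps r^{n/2}\|h\|_H$.
\item[(f)] Let $\PP(\mathcal G)\ge\frac34$, and suppose $|\Phi(b+h)-\Phi(b)|\le\alpha\|h\|_H+\alpha'$ whenever $b,b+h\in\mathcal G$. Then for $v\ge1$,
\begin{align*}
\PP\Big(\mathcal G\cap\big\{|\Phi-\E\Phi|>C\big(\alpha v+\alpha'+[\Phi]_2\PP(\mathcal G^c)^{1/2}\big)\big\}\Big)\le e^{-v^2}.
\end{align*}
\end{itemize}
\end{lemma}

Fix a radial Schwartz function $\chi$ with $0\le\hat\chi\le1$, $\hat\chi=1$ on $B_1$ and $\hat\chi=0$ outside $B_2$. We set $\chi_r:=r^{-n}\chi(\cdot/r)$ and $\psi_r:=\chi_{r/2}-\chi_r$.

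\subsection{The proxy correctors and the decay of Fourier modes}
For $L\ge1$ we have $\Delta+b_L\cdot\nabla=\nabla\cdot a_L\nabla$, where $a_L-\id$ is stationary and skew, with $[a_L]_4\lesssim\tilde\lambda_L:=\lambda(L^2-1)$. By \cite[Proposition 1 and Lemma 10]{MOW}, for $\eps\le\eps_0(n)$ there are stationary fields $\varphi^i$, $f^i$ and skew $\sigma^i$ such that
\begin{align}\label{proxy}
\begin{gathered}
a_L(e^i+\nabla\varphi^i)=\tilde\lambda_Le^i+\nabla\cdot\sigma^i+f^i,\\
\tilde\lambda_L[\varphi]_4+[\sigma]_2\lesssim\eps L,\qquad[f]_2^2\lesssim\eps^2\tilde\lambda_L .
\end{gathered}
\end{align}
We call a field \emph{$\xi$-stationary} if it is $e^{\im\xi\cdot x}$ times a stationary field.

\begin{lemma}\label{lem:proxy}
Let $r>0$, $\lambda=\lambda(r^2)$ and $\delta=\delta(r^2)$. There are a constant $\Lambda\sim\lambda$ and stationary fields $\varphi^\pm$ with $[\varphi^\pm]_4\lesssim\delta r$, vanishing if $r<1$, with the following property. If $\zeta$ is $\xi$-stationary and $|\nabla^j\zeta|\lesssim r^{-j}$ for $j\le2$, then $\zeta^\pm:=\zeta+\varphi^\pm\cdot\nabla\zeta$ satisfies
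\begin{align*}
(\Delta\pm b\cdot\nabla)\zeta^\pm=\Lambda\Delta\zeta+\nabla\cdot g^\pm\qquad\text{with}\qquad[g^\pm]_2+[\nabla\zeta^\pm]_2\lesssim\sqrt\lambda/r .
\end{align*}
\end{lemma}

\begin{proof}
It suffices to treat the sign $+$. For $r<1$ take $\Lambda=1$ and $g^+=b\zeta$. For $r\ge1$ and $\eps\le\eps_0$ use \eqref{proxy} with $L=r$. Testing the equation with $e^i+\nabla\varphi^i$ gives $[e^i+\nabla\varphi^i]_2^2\lesssim\lambda$. By the product rule, the claimed identity holds with $\Lambda=\tilde\lambda_L$ and
\begin{align*}
g^+=f^i\partial_i\zeta+(\varphi^ia_L+\sigma^i)\nabla\partial_i\zeta+(b-b_L)\zeta^+ .
\end{align*}
The bounds follow from \eqref{proxy} and $[b-b_L]_4\lesssim\eps/L$. For $\eps>\eps_0$, apply this to the drift $\frac{\eps_0}{\eps}b$ and write
$\mathcal L=\frac{\eps}{\eps_0}(\Delta+\frac{\eps_0}{\eps}b\cdot\nabla)+(1-\frac\eps{\eps_0})\Delta$.
The last term only adds a bounded multiple of $\nabla\zeta^+$ to $g^+$.
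\end{proof}

Let $v_t:=P_te^{\im\xi\cdot}$, which is $\xi$-stationary and bounded by one. Denote the mean and the variance of $v_t(0)$ by $\theta_t(\xi)$ and $V_t(\xi)^2$. By symmetry, $\theta_t$ is real.

\begin{lemma}\label{lem:modes}
With $\lambda,K,\delta$ evaluated at $|\xi|^{-2}$, we have
\begin{gather}
1-\theta_t\lesssim\delta+|\xi|\sqrt{\lambda t},\qquad\fint_0^t\theta_s^2\,ds\lesssim\frac1{|\xi|\sqrt{\lambda t}},\label{modes1}\\
[v_t(0)]_2\lesssim K^{-1/12}\qquad\text{provided}\quad\lambda t|\xi|^2\ge C\ln K.\label{modes2}
\end{gather}
\end{lemma}

\begin{proof}
\step1{Testing the equation}
Let $\langle f,g\rangle:=\E f\bar g$. The energy estimate reads $2\int_0^\infty[\nabla v_t]_2^2dt\le1$. Since $\mathcal L^*=\Delta-b\cdot\nabla=2\Delta-\mathcal L$, Lemma \ref{lem:proxy} gives
\begin{align}\label{test}
\langle\partial_tv,\zeta^\pm\rangle=\pm\Lambda\langle v,-\Delta\zeta\rangle+O\big(\sqrt{\lambda(r^2)}\,[\nabla v]_2/r\big).
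\end{align}
Take the sign $-$, $\zeta=e^{\im\xi\cdot x}$ and $r=1/|\xi|$, and integrate in time. Since $\langle v,\zeta^-\rangle=\theta+O(\delta)$, this gives the first item of \eqref{modes1}.

\step2{High frequencies}
Let $\nu_s$ be the spectral measure of $v_s$. It has mass at most one, and mass at least $\theta_s^2$ at $\xi$. We claim that for all $r>0$,
\begin{align}\label{highfreq}
\fint_0^t\nu_s(|\xi'|\ge1/r)\,ds\lesssim\frac{r}{\sqrt{\lambda(r^2)t}} ,
\end{align}
which contains the second item of \eqref{modes1}. In this step $\lambda=\lambda(r^2)$.

Let $|\xi'|^2\hat\omega(\xi')$ be a nonnegative bump on an annulus that equals one for $1\le|\xi'|\le2$. Subtract the two identities \eqref{test} for $\zeta=\omega_r*v$, where $\omega_r=r^{-n}\omega(\cdot/r)$:
\begin{align*}
\lambda r^{-2}\nu_s(1\le r|\xi'|\le2)\lesssim{\rm Re}\,\langle\partial_tv,(\varphi^+-\varphi^-)\cdot\nabla\zeta\rangle+C\sqrt\lambda\,[\nabla v]_2/r .
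\end{align*}
We integrate the first term by parts in time. The boundary terms are $O(1)$. For $r\ge1$ we have $\partial_t\zeta=\omega_r*(\nabla\cdot a_r\nabla v+(b-b_r)\cdot\nabla v)$, so $[\nabla\partial_t\zeta]_{4/3}\lesssim\lambda r^{-2}[\nabla v]_2$. As $|v|\le1$, the bulk term is $\lesssim\eps\sqrt t/r$. Hence the time average of $\nu_s(1\le r|\xi'|\le2)$ is $\lesssim\min\{1,r^2/(\lambda t)+r/\sqrt{\lambda t}\}$. Summing over $r,r/2,r/4,\dots$ gives \eqref{highfreq}.

\step3{Proof of \eqref{modes2}}
By Lemma \ref{lem:elem} (d), (e) and the Gaussian Poincar\'e inequality, $\chi_r*v_s(0)$ has variance $\lesssim\eps^2s/r^2$. Therefore
$V_s^2\lesssim\eps^2s/r^2+\nu_s(|\xi'|\ge1/r)$.
Take $r=K^{-1/6}/|\xi|$ and $t_1=C_1/(\lambda|\xi|^2)$ with a large constant $C_1$. By \eqref{highfreq}, we have $\fint_0^{t_1}V_s^2\,ds\lesssim K^{-1/6}$ and $\fint_0^{t_1}\theta_s^2\,ds\le\frac1{16}$. So there is $s\le t_1$ with $|\theta_s|\le\frac12$ and $V_s\lesssim K^{-1/12}$.

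Since $P_t$ contracts $[\cdot]_2$ on $\xi$-stationary fields, we get $[v_{(j+1)s}]_2\le\frac12[v_{js}]_2+V_s$. It remains to iterate $\lceil\ln K\rceil$ times.
\end{proof}

\subsection{Good environments}
Fix $t>0$ and write $K,\lambda,\delta,\ell$ for the values at $t$. We define the window
\begin{align*}
W_A:=\{(s,z):K^{-A}\le s/t\le K^A,\ |z|\le K^A\ell\}.
\end{align*}
In $W_A$ all times and lengths are within powers of $K$ of $t$ and $\ell$. The proofs below use finitely many exponents $A\ll A_1\ll\dots\ll A'$. A term is called \emph{negligible} if it carries a negative power of $K$ that we may choose to beat all powers fixed earlier. If $Y\le K^2$ and $s\le K^At$, Lemma \ref{lem:elem} (c) gives the crude bound
\begin{align}\label{crude}
\big(\mathbf E^x\sup_{s'\le s}|X_{s'}-x|^p\big)^{1/p}\lesssim\sqrt s\,K^8\ln^2(e+|x|/\ell).
\end{align}

With $c:=\frac1{20n}$ and $r_s:=\sqrt{\lambda s}/\ln K$, let
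\begin{align*}
e(s,z)&:=K^c\|P_s^*\psi_{r_s}(\cdot-z)\|_1+\int|\chi_{r_s}(x-z)|\,\mathbf E^x\min\Big\{1,\frac{|X_s-z|}{r_s\ln^2K}\Big\}dx,\\
\mathcal E_A&:=YK^{-2}+\sup_{W_A}(e+e^*).
\end{align*}
We say that $b$ is \emph{$A$-good at $t$} if $\mathcal E_A\le\frac15$.

\begin{lemma}\label{lem:good}
For every $A$ we have $\PP(\mathcal E_A>\frac1{10})\le\exp(-K^{1/4})$.
\end{lemma}

\begin{proof}
Averaging the first item of \eqref{modes1} over $1\le R|\xi|\le2$ gives
\begin{align*}
\E\mathbf P^0(|X_s|\ge R)\lesssim\delta+\ell(s)/R\qquad\text{for }\ell(s)\le R\le K\ell(s).
\end{align*}
Hence the second term of $e$ has mean $o(1)$ as $K\uparrow\infty$. By stationarity, Plancherel's identity and \eqref{modes2}, we have $\E\|P_s^*\psi_{r_s}\|_2^2\lesssim K^{-1/6}r_s^{-n}$. Use Cauchy--Schwarz in the ball of radius $R=K^{1/(12n)}\ell(s)$ and the tail bound outside it. This gives $\E\|P_s^*\psi_{r_s}\|_1\la K^{-1/(12n)}$, so $\E e(s,z)=o(1)$.

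By Lemma \ref{lem:elem} (d), (e), the functional $e(s,z)$ is Lipschitz along $H$ with constant $\la K^c\eps\lambda^{-1/2}\lesssim K^{c-1/4}$. Thus $\PP(e(s,z)>\frac1{50})\le\exp(-K^{1/3})$.

Finally, on $\{Y\le K^2\}$ the bound \eqref{crude} shows that $\|P^*_{s'}\zeta-\zeta\|_1$ is negligible for $\zeta=\psi_{r_s}(\cdot-z)$, $\zeta=|\chi_{r_s}(\cdot-z)|$ and $s'\le K^{-A_1}t$. So $e$ varies by at most $1/K$ between neighboring points of a net in $W_A$ with polynomially many (in $K$) points. A union bound concludes the proof.
\end{proof}

\begin{lemma}\label{lem:kernel}
For every $A$ there is $A'$ such that in an $A'$-good environment the following holds, for both $b$ and $-b$ and all $(s,x),(s,x')\in W_A$:
\begin{gather}
\mathbf P^x\big(\sup_{s'\le s}|X_{s'}-x|\ge\ell(s)\ln^4K\big)\le K^{-A},\label{tail}\\
\|p_s(x,\cdot)-p_s(x',\cdot)\|_1\la|x-x'|/\ell(s)+K^{-A}.\label{lip}
\end{gather}
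Moreover $p_s(x,\cdot)=w_0+w_1$, where the \emph{regular part} $w_0$ is supported in a ball of radius $\tO(\ell(s))$ around $x$, and
\begin{align}\label{decomp}
|w_0|+\ell(s)|\nabla w_0|\la\ell(s)^{-n},\qquad\|w_1\|_1+\ell(s)^n\|w_1\|_\infty\le K^{-A}.
\end{align}
\end{lemma}

\begin{proof}
\step1{Pointwise values are local averages}
Let $s_0=K^{-A_1}t$. By Lemma \ref{lem:elem} (a) there is $s'\in[s_0,2s_0]$ such that both $p=p_{s'}(x,\cdot)$ and $p=p_{s'}(x',\cdot)$ satisfy $\|\nabla p\|_2^2\lesssim s_0^{-n/2-1}$. Set $s''=s-s'$ and $r=r_{s''}$. By \eqref{crude}, $p$ has mass at most $1/K$ at distance larger than $r/K$ from its starting point. Hence for $r_0=2^{-N}r$, with $N$ a large multiple of $\ln K$,
\begin{align*}
\|p-\chi_{r_0}*p\|_1\lesssim r^{n/2}r_0s_0^{-n/4-1/2}+1/K\lesssim1/K .
\end{align*}
Next, $\chi_{r_0}-\chi_r=\sum_{j<N}\psi_{2^{-j}r}$ and $2^{-j}r=r_{4^{-j}s''}$. By goodness, each $\psi_{2^{-j}r}*P_{s''}f$ is bounded by $K^{-c}\|f\|_\infty$ near $x$ and $x'$. Finally, $\chi_r*P_{s''}f$ is Lipschitz with constant $C\|f\|_\infty/r$. Inserting these facts into $P_sf=P_{s'}P_{s''}f$ gives
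\begin{align}\label{localav}
|P_sf-\chi_r*P_{s''}f|\la K^{-c}\|f\|_\infty\qquad\text{at }x\text{ and at }x'.
\end{align}

\step2{Proof of \eqref{tail}}
Apply \eqref{localav} to $f=\min\{1,|\cdot-x|/(r_s\ln^2K)\}$. The second term in $e$ shows that $\mathbf P^x(|X_s-x|\ge r_s\ln^2K)\le\frac14$. For larger $A'$, the same radius works for all nearby starting points and all earlier times; for very short times use \eqref{crude}. Now apply Lemma \ref{lem:elem} (b) with $m=\lceil\ln^2K\rceil$.

\step3{Proof of \eqref{lip}}
We show by induction on $m$, with $A'$ increasing in $m$, that \eqref{lip} holds with $K^{-mc}$ in place of $K^{-A}$. The case $m=1$ follows from \eqref{localav}. For the induction step let $s_1=K^{-2mc}s$; we may assume $|x-x'|\le\ell(s_1)$. For $|f|\le1$ and $g=P_{s-s_1}f$,
\begin{align*}
P_sf(x)-P_sf(x')=\int\big(p_{s_1}(x,z)-p_{s_1}(x',z)\big)\big(g(z)-g(x)\big)dz .
\end{align*}
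By \eqref{tail}, only $|z-x|\la\ell(s_1)$ matters. There the second factor is $\tO(K^{-mc})$ by the induction hypothesis. The first factor has $L^1$ norm $\la|x-x'|/\ell(s_1)+K^{-c}$. This proves the case $m+1$.

\step4{Proof of \eqref{decomp}}
By the Chapman--Kolmogorov equation, with $d=|y-x|/2$,
\begin{align*}
p_s(x,y)\lesssim s^{-n/2}\big(\mathbf P^x(|X_{s/2}-x|\ge d)+\mathbf P^{*y}(|X_{s/2}-y|\ge d)\big).
\end{align*}
This is negligible for $d\ge\ell(s)\ln^4K$, by \eqref{tail} or, for very distant $y$, by \eqref{crude}. For the remaining $y$, apply \eqref{localav} for $-b$ to $f=p_{s/2}(x,\cdot)$. Altogether,
\begin{align*}
\|p_s(x,\cdot)\|_\infty\la\ell(s)^{-n}+K^{-c}\|p_{s/2}(x,\cdot)\|_\infty .
\end{align*}
Since $p_s\lesssim K^{n/4}\ell(s)^{-n}$ by Lemma \ref{lem:elem} (a), finitely many iterations give $p_s(x,\cdot)\la\ell(s)^{-n}$. Together with \eqref{lip} for $-b$, this yields
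\begin{align*}
|p_s(x,y)-p_s(x,y')|\la\ell(s)^{-n}\big(|y-y'|/\ell(s)+K^{-A_1}\big)
\end{align*}
for $y,y'$ in the window. To define $w_0$, mollify $p_s(x,\cdot)$ on scale $K^{-A_1}\ell(s)$ and cut it off at distance $3\ell(s)\ln^4K$.
\end{proof}

\subsection{Comparison of two environments}
For $h\in H$, let $h_t$ be the part of $h$ with $K^{-A''}\le\ell|\xi|\le K^{A''}$.

\begin{lemma}\label{lem:comp}
For every $A$ there is $A'$ such that the following holds for each fixed $A''\ge A'$.
\begin{itemize}
\item[(i)] If $\mathcal E_{A'}(b)\le\frac1{10}$, $\|h\|_H\le K$ and $\|h_t\|_H\le K^{1/8}$, then $b'$ is $A$-good.
\item[(ii)] Let $b$ and $b'$ be $A'$-good, and let $(s_i,x),(s_i,z)\in W_A$ for $i=1,2,3$. Then the kernel of $P_{s_1}(P'_{s_2}-P_{s_2})P'_{s_3}$ at $(x,z)$ equals
\begin{align*}
\int_0^{s_2}ds\int w_0\,h_t\cdot\nabla v_0+O(\ell^{-n}K^{-A}\|h\|_H),
\end{align*}
where $w_0$ and $v_0$ are regular parts of $p_{s_1+s}(x,\cdot)$ and $p'_{s_2+s_3-s}(\cdot,z)$.
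\item[(iii)] If $b$ and $b'$ are $A'$-good and $(s,x),(s,z)\in W_A$, then
\begin{align*}
|p_s'(x,z)-p_s(x,z)|\la\ell(s)^{-n}\big(\delta\|h_t\|_H+K^{-A}(1+\|h\|_H)\big).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Split $h=h_<+h_t+h_>$ into low, intermediate and high frequencies. We use Duhamel's formula $P_s'-P_s=\int_0^sP_{s'}(h\cdot\nabla)P'_{s-s'}ds'$. For $w=w_0+w_1$ as in \eqref{decomp} and any $v$, we have
\begin{align}\label{twoest}
\begin{aligned}
\Big|\int w_1\,h\cdot\nabla v\Big|&\le\|w_1\|_{\frac{2n}{n-2}}\|h\|_n\|\nabla v\|_2,\\
\Big|\int w_0\,h_>\cdot\nabla v\Big|&\lesssim\|\nabla w_0\|_\infty\|\Psi_{h_>}\|_2\|\nabla v\|_2 .
\end{aligned}
\end{align}
Here $\|w_1\|_{2n/(n-2)}$ is negligible, and so is $\|\Psi_{h_>}\|_2/\|h\|_H$ by Lemma \ref{lem:elem} (e). The time integral of $\|\nabla v\|_2^2$ will always be controlled by Lemma \ref{lem:elem} (a), which requires no goodness.

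\step1{Proof of (i)}
Since $Y(h)\lesssim K$, it suffices to show that $\|(P_s'^*-P_s^*)\zeta\|_1\le K^{-2c}$ for the two functions $\zeta$ that appear in $e(s,z)$. By Lemma \ref{lem:elem} (d), (e), in any environment, adding $h_t$ costs $\tO(K^{-1/8})$, and adding $h_<$ has a negligible cost. So we may assume $h=h_>$.

For the same reason we may replace $P_s'$ by $P_{s_0}P'_{s-s_0}$, with $s_0=K^{-A_1}t$. For $x$ in a larger window and $|f|\le1$ supported in $B_{K\ell(s)}(x)$, the expression
\begin{align*}
(P_{s_0}P'_{s-s_0}-P_s)f(x)=\int_{s_0}^sds'\int p_{s'}(x,\cdot)\,h_>\cdot\nabla P'_{s-s'}f
\end{align*}
is negligible by \eqref{twoest}. By \eqref{tail}, $p_s(x,\cdot)$ has negligible mass outside that ball. Since we are comparing two probability densities, their $L^1$ distance is negligible as well. It remains to integrate against $|\zeta(x)|$.

\step2{Proof of (ii)}
The kernel equals $\int_0^{s_2}\int w\,h\cdot\nabla v$, where $w$ and $v$ are the two transition kernels. By \eqref{twoest} we may replace $w$ by $w_0$ and drop $h_>$. We may then replace $v$ by $v_0$, because $\int w_0h\cdot\nabla v_1=-\int v_1h\cdot\nabla w_0$. Finally we may drop $h_<$, since $\|h_<\|_\infty/\|h\|_H$ is negligible.

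\step3{Proof of (iii)}
With $s_0=K^{-A_1}t$, write
\begin{align*}
P_s'-P_s=P_{s_0}(P'_{s-2s_0}-P_{s-2s_0})P'_{s_0}+(P'_{s_0}-P_{s_0})P'_{s-s_0}+P_{s-s_0}(P'_{s_0}-P_{s_0}).
\end{align*}
The last two kernels are negligible by \eqref{tail} and \eqref{decomp}. To the first we apply (ii) with a larger $A$. If $w_0$ belongs to a time $s'\le s/2$, the integrand is at most
\begin{align*}
\|w_0\|_{\frac n{n-1}}\|h_t\|_n\|\nabla v_0\|_\infty\la\eps\|h_t\|_H\,\ell(s')^{-1}\ell(s)^{-n-1}.
\end{align*}
For $s'\ge s/2$, integrate by parts and exchange the roles of $w_0$ and $v_0$. The claim follows from $\eps\,\ell(s)^{-1}\int_0^s\ell(s')^{-1}ds'\sim\delta$.
\end{proof}

\subsection{A quenched local limit theorem}
Let $\phi_t(x):=u(x,t)-x$, which is a centered stationary field. Define $\bar\lambda(t)$ by $\E\mathbf E^0|X_t|^2=2nt\bar\lambda(t)$, with $\bar\lambda(0)=1$. It\^o's formula for $u(X_s,t-s)$ and stationarity give
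\begin{align}\label{energy}
2nt\bar\lambda(t)=2\int_0^t\E|\nabla u(0,s)|^2ds+\E|\phi_t|^2 .
\end{align}
In particular $\bar\lambda\ge1$. Given the reference time $t$, let $\gamma_s$ be the kernel of $e^{s\bar\lambda(t)\Delta}$.

\begin{proposition}\label{prop:llt}
Let $\kappa\in(0,\frac1{20})$ and $A,q<\infty$. Outside an event of probability $\exp(-K^\kappa)$,
\begin{align}\label{llt}
|p_s(x,z)-\gamma_s(z-x)|\le K^\kappa\delta\,\ell(s)^{-n}\qquad\text{for all }(s,x),(s,z)\in W_A .
\end{align}
Moreover, for $K^{-A}\le s/t\le K^A$,
\begin{align}\label{slow}
\bar\lambda(t)\sim\lambda,\qquad\bar\lambda(s)=\bar\lambda(t)(1+\tO(\delta)),\qquad[\phi_s]_q\la\delta\,\ell(s).
\end{align}
\end{proposition}

By Lemma \ref{lem:elem} (c), the relation $\bar\lambda\sim\lambda$ also holds when $K$ is bounded, and $[\phi_s]_q\la\delta\ell$ holds for all $s\le t$.

\begin{proof}
\step1{Concentration}
Let $\bar p_s:=\E p_s(0,\cdot)$. By Lemma \ref{lem:comp} (iii), Lemma \ref{lem:good} and Lemma \ref{lem:elem} (f),
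\begin{align}\label{conc}
|p_s(x,z)-\bar p_s(z-x)|\la v\,\delta\,\ell(s)^{-n}
\end{align}
outside an event of probability $e^{-v^2}+\exp(-K^{1/4})$. We integrate this over $|z-x|\la\ell(s)$. The remaining $z$ and the bad event are handled by \eqref{tail} and Lemma \ref{lem:elem} (a), (c). This gives the bound on $\phi_s$ in \eqref{slow}. With \eqref{decomp} and Plancherel's identity, we also obtain
\begin{align}\label{Vest}
\sup_\xi V_s\la\delta,\qquad\int V_s^2d\xi\la\delta^2\ell(s)^{-n},\qquad\int\theta_s^2d\xi\la\ell(s)^{-n},\qquad\E\mathbf E^0|X_s|^4\la\ell(s)^4 .
\end{align}

\step2{Approximate independence of increments}
Use the Markov property at time $s$, and shift the position $X_s$ to the origin. The first time interval then turns into a run of the adjoint process, so that
\begin{align}\label{semi}
|\theta_{s+s'}-\theta_s\theta_{s'}|\le V_sV_{s'}.
\end{align}
Likewise, $\Sigma(s):=2ns\bar\lambda(s)$ satisfies
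\begin{align*}
\Sigma(s+s')-\Sigma(s)-\Sigma(s')=-2\E\,\phi_s^*\cdot\phi_{s'}=\tO(\delta^2\ell(s)\ell(s')).
\end{align*}
Hence $\bar\lambda(2^it)=\bar\lambda(t)+\tO(\delta^2\lambda)$ for integers $|i|\lesssim\ln K$. A general $s$ in the window is a sum of $O(\ln K)$ times of the form $2^it$ and a remainder, which is negligible by Lemma \ref{lem:elem} (c). Thus $\bar\lambda(s)=\bar\lambda(t)+\tO(\delta^2\lambda)$.

\step3{The annealed kernel is Gaussian}
First let $|\xi|\ell(s)\le\ln^{C_1}K$, and set $N=\lceil1/\delta\rceil$. By \eqref{Vest}, \eqref{semi} and isotropy,
\begin{align*}
\theta_s=\theta_{s/N}^N+\tO(N\delta^2)\qquad\text{and}\qquad\theta_{s/N}=1-\bar\lambda(s/N)\,s|\xi|^2/N+\tO(N^{-2}).
\end{align*}
Therefore $\theta_s=e^{-\bar\lambda(t)s|\xi|^2}+\tO(\delta)$. We compare this with the two items of \eqref{modes1}, choosing $|\xi|\ell$ to be a small and a large constant, respectively. This gives $\bar\lambda(t)\sim\lambda$ and completes \eqref{slow}.

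Now let $|\xi|\ell(s)\ge\ln^{C_1}K$, and choose $x$ with $|x|\sim1/|\xi|$ and $e^{\im\xi\cdot x}=-1$. Then $2|\theta_{s'}|\le\E\|p_{s'}(0,\cdot)-p_{s'}(x,\cdot)\|_1$. By \eqref{lip}, for large $C_1$ we get $|\theta_{s'}|\le\frac12$ at $s'=s/(4\lceil\ln K\rceil)$. So \eqref{semi} gives $|\theta_{s/4}|\la\delta$, and also $|\theta_s|\lesssim\theta_{s/4}^4+V_{s/4}^4+V_{s/2}^2$. By \eqref{Vest}, these frequencies contribute $\tO(\delta^2\ell(s)^{-n})$ to $\int|\theta_s|d\xi$. Fourier inversion yields $\|\bar p_s-\gamma_s\|_\infty\la\delta\ell(s)^{-n}$.

To obtain \eqref{llt}, use \eqref{conc} with $v=K^{2\kappa/3}$ on a net of polynomial size. By \eqref{decomp} and $p_{s+s'}=P_{s'}p_s$, the kernel varies negligibly between net points.
\end{proof}

\section{Dipoles and Geometric Brownian Motion on $\mathbf{SL}(n)$}\label{sec:gbm}

\subsection{Reduction to a matrix}
Fix $t_0\ge1$ and a large constant $Q$, to be chosen in Lemma \ref{lem:dipole}. We choose deterministic times $t_j\in[Qt_{j-1},2Qt_{j-1}]$ such that
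\begin{align}\label{grid}
\E|\nabla u(0,t_j-t_i)|^2\lesssim K_j^2\qquad\text{for all }i<j .
\end{align}
Here and below, a subscript $j$ on $K,\delta,\ell$ means evaluation at $t_j$. This choice is possible because, by \eqref{energy}, the sum over $i<j$ of the left-hand side has average $\lesssim j\lambda(t_j)\lesssim K_j^2$ over the admissible interval. Note that $K_{j+1}-K_j\sim1$.

For $a\in\{2,3\}$, we equip the signed measures of total mass zero with the norms
\begin{align*}
\|\mu\|_l:=\ell_l\int(1+|y|/\ell_l)^a|\mu|(dy).
\end{align*}
Operator norms refer to these, and statements hold for both values of $a$ unless we specify one. We define
\begin{gather*}
\pi\mu:=\int y\,\mu(dy),\qquad\iota_lm:=-m\cdot\nabla\gamma_{t_l}\quad\text{(with reference time $t_l$)},\\
R_l:=P^*_{t_{l+1}-t_l},\qquad R_{ij}:=R_{j-1}\cdots R_i,\qquad J_{ij}:=\pi R_{ij}\iota_i .
\end{gather*}
Then $\pi\iota_l=\id$ and $\|\pi\|+\|\iota_l\|\lesssim1$. Since $J_{ij}=\int\gamma_{t_i}Du(\cdot,t_j-t_i)$, stationarity and \eqref{grid} give
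\begin{align}\label{meanJ}
\E J_{ij}=\id\qquad\text{and}\qquad[J_{ij}]_2\lesssim K_j .
\end{align}

We now fix the window exponents. Let $A_0=100n$. Let $A_1$ be a value of $A'$ for which Lemmas \ref{lem:kernel} and \ref{lem:comp} hold with $A=A_0$. Let $A_2\ge A_1$ be a value of $A'$ for which Lemma \ref{lem:comp} holds with $A=A_1$. We take $A''=A_2$ and write $h_l:=h_{t_l}$.

In this section we consider ranges $i\le j$ with $K_j\le3K_i$, and we write $K=K_i$, $\delta=\delta_i$. Each frequency contributes to $O(\ln K)$ of the $h_l$, so
\begin{align}\label{overlap}
\sum_{l=i}^j\|h_l\|_H^2\la\|h\|_H^2 .
\end{align}
For $\delta\le\eta\le K^{-1/4}$, we call step $l$ \emph{$\eta$-regular} if $b$ is $A_1$-good at $t_l$ and \eqref{llt} holds on $W_{A_0}$ with $\eta$ in place of $K^\kappa\delta$. Finally, let $S:=\max_{i\le l\le l'\le j}|J_{ll'}|\ge1$, where $|\cdot|$ is the operator norm.

\begin{lemma}\label{lem:dipole}
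If the steps $i,\dots,j-1$ are $\eta$-regular, then
\begin{gather*}
\|R_{ij}\iota_i-\iota_jJ_{ij}\|+\|\pi R_{ij}-J_{ij}\pi\|\la\eta S,\\
\|R_{ij}-\iota_jJ_{ij}\pi\|\le\tO(\eta S)+C2^{i-j}.
\end{gather*}
In particular $\|R_{ij}\|\lesssim S$.
\end{lemma}

\begin{proof}
\step1{A single step}
We claim that for a regular step $l$ and all $s\le t_{l+1}$,
\begin{align}\label{onestep}
\|R_l\iota_l-\iota_{l+1}\|+\|\pi P_s^*-\pi\|\la\eta\qquad\text{and}\qquad\|R_le\|_{l+1}\le\tfrac14\|e\|_l\ \text{ if }\pi e=0 .
\end{align}
Call $x$ \emph{near} if $|x|\le K^{20}\ell_l$, and \emph{far} otherwise. For near $x$ and $s\le t_{l+1}$ in the window, regularity, \eqref{tail} and \eqref{crude} give
\begin{align}\label{near}
\int|p_s(x,z)-\gamma_s(z-x)|\,(1+|z|/\ell_l)^a\,dz\la\eta\,(1+|x|/\ell_l)^a ,
\end{align}
and in the same way $|\phi_s(x)|\la\eta\ell_l$. For shorter times the latter follows from \eqref{crude}. For far $x$, \eqref{crude} shows that $|\phi_s(x)|\le K^{-10}|x|^2/\ell_l$, and that
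\begin{align*}
\int(p_s(x,z)+\gamma_s(z-x))(1+|z|/\ell_{l+1})^adz\le C(|x|/\ell_{l+1})^a
\end{align*}
with $C$ independent of $Q$. Together with \eqref{slow}, these bounds give the first item of \eqref{onestep}.

They also show that $R_l$ differs from convolution with $\gamma_{t_{l+1}-t_l}$ by at most $\tO(\eta)+C(\ell_l/\ell_{l+1})^{a-1}$ in norm. On $\ker\pi$ this convolution has norm at most $C\ell_l/\ell_{l+1}$, by a second-order Taylor expansion. For large $Q$ the second item follows.

\step2{Iteration}
Write $R_{il}\iota_im=\iota_lJ_{il}m+e_l$, so that $\pi e_l=0$ and $e_i=0$. By \eqref{onestep}, we have $\|e_{l+1}\|_{l+1}\le\frac12\|e_l\|_l+\tO(\eta S|m|)$. This proves the first estimate.

Now let $\pi e=0$, and put $e_i:=e$ and $e_{l+1}:=(\id-\iota_{l+1}\pi)R_le_l$. By \eqref{onestep}, we have $\|e_l\|_l\le2^{i-l}\|e\|_i$ and $|\pi R_le_l|\la\eta\|e_l\|_l$. The other estimates follow from
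\begin{align*}
R_{ij}e=e_j+\sum_{l=i}^{j-1}R_{l+1,j}\,\iota_{l+1}\pi R_le_l
\end{align*}
and the first one.
\end{proof}

\subsection{The response to a shift}
We define
\begin{align*}
Z_l(h):=\int_{t_l}^{t_{l+1}}e^{s\bar\lambda(t_l)\Delta}Dh(0)\,ds .
\end{align*}

\begin{lemma}\label{lem:resp}
We have $|Z_l(h)|\la\delta\|h_l\|_H+K^{-3}\|h\|_H$. If the steps $i,\dots,j-1$ are $\eta$-regular for both $b$ and $b'=b+h$, then
\begin{align*}
\Big|J'_{ij}-J_{ij}-\sum_{l=i+1}^{j-2}J'_{l+2,j}Z_l(h)J_{i,l-1}\Big|
\la SS'\Big(\eta+\eta\sum_{l=i}^{j-1}\delta\|h_l\|_H+K^{-2}\|h\|_H\Big).
\end{align*}
\end{lemma}

\begin{proof}
The bound on $Z_l$ follows from Lemma \ref{lem:elem} (e), after splitting $h$ as in Lemma \ref{lem:comp}.

\step1{A single step}
Let $\mathcal K_l:=R'_{l+1}(R_l'-R_l)R_{l-1}$. Its kernel is the one in Lemma \ref{lem:comp} (ii), with $s_1,s_2,s_3\sim t_l$. Let $\bar{\mathcal K}_l$ be given by the same Duhamel integral with both transition kernels replaced by Gaussians $\gamma$. We claim that, as operators from $a=3$ to $a=2$,
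\begin{align}\label{Kest}
\begin{aligned}
\|\mathcal K_l-\bar{\mathcal K}_l\|&\la\eta\delta\|h_l\|_H+K^{-3}(1+\|h\|_H),\\
\|\bar{\mathcal K}_l\|&\la\delta\|h_l\|_H+K^{-3}(1+\|h\|_H).
\end{aligned}
\end{align}

Consider first near $x$ and $|z|\le2K^{20}\ell_l$. The representation in Lemma \ref{lem:comp} (ii) also holds for the Gaussians, with regular parts $\bar w_0,\bar v_0$. We have
\begin{align*}
\int w_0h_l\cdot\nabla v_0-\int\bar w_0h_l\cdot\nabla\bar v_0=\int(w_0-\bar w_0)h_l\cdot\nabla v_0-\int(v_0-\bar v_0)h_l\cdot\nabla\bar w_0 .
\end{align*}
This vanishes unless $|x-z|\la\ell_l$. By regularity, \eqref{decomp} and $\|h_l\|_n\lesssim\eps\|h_l\|_H$, it is $\la\eta\eps\ell_l^{-n-2}\|h_l\|_H$. The time integration produces a factor $t_l$, and $\eps t_l/\ell_l^2\sim\delta$. The same computation without the factor $\eta$ applies to $\bar{\mathcal K}_l$. The error of order $K^{-A_0}$ in Lemma \ref{lem:comp} (ii) stays below $K^{-3}$ after the weighted integration over $z$.

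For the other pairs $(x,z)$ we bound the two operators separately. The operator $\mathcal K_l$ is a difference of two Markov operators that obey \eqref{crude}. The kernel of $\bar{\mathcal K}_l$ is bounded by $C\|h\|_H$ times a Gaussian on scale $\ell_l$. Hence near $x$ and $|z|>2K^{20}\ell_l$ contribute negligibly. Far $x$ contribute $\lesssim K^{-20}(1+\|h\|_H)$, because we have one power of the weight to spare. This proves \eqref{Kest}.

\step2{Telescoping}
We have
\begin{align*}
J'_{ij}-J_{ij}=\sum_{l=i}^{j-1}\pi R'_{l+1,j}(R'_l-R_l)R_{il}\iota_i .
\end{align*}
By \eqref{onestep} and Lemma \ref{lem:dipole}, the terms $l=i$ and $l=j-1$ are $\tO(\eta SS')$. The other terms equal $\pi R'_{l+2,j}\mathcal K_lR_{i,l-1}\iota_i$. We use Lemma \ref{lem:dipole} with $a=2$ on the left and $a=3$ on the right, together with \eqref{Kest}. Up to the admissible error, this replaces them by $J'_{l+2,j}(\pi\bar{\mathcal K}_l\iota_{l-1})J_{i,l-1}$. Finally,
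\begin{align*}
\pi\bar{\mathcal K}_l(-m\cdot\nabla\gamma_{t_{l-1}})=\int_{t_l}^{t_{l+1}}ds\int(-m\cdot\nabla\gamma_s)\,h=Z_l(h)m ,
\end{align*}
and by \eqref{slow} the change of reference time in $\iota_{l-1}$ causes a relative error $\tO(\delta)$.
\end{proof}

\subsection{Coupling on a block of scales}
We do not know yet that $\bar\lambda/\lambda$ is close to one. We therefore call a measurable function $\hat\lambda\sim\lambda$ \emph{admissible} if $\hat\lambda/\bar\lambda=1+O_\kappa(K^\kappa\delta)$ at all times, for every $\kappa>0$. For instance, $\bar\lambda$ is admissible. From now on $M$ and $G$ are defined by \eqref{defG} with $\hat\lambda$ in place of $\lambda$. Then \eqref{momF} holds in the clock
\begin{align*}
\hat\tau(t):=\int_0^t\frac{\eps^2}{2\hat\lambda^2}\,dK,\qquad t=L^2-1 .
\end{align*}
Note that $d\hat\tau\sim\delta^2dK$, and that $\hat\tau=\tau$ if $\hat\lambda=\lambda$.

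\begin{proposition}\label{prop:block}
Let $\hat\lambda$ be admissible, $\kappa\in(0,\frac1{20})$, $L_l:=\ell_l\exp(K_l^\kappa)$, and $i\le j\le i+2K^{1-\kappa}$. Outside an event of probability $\exp(-K^{\kappa/4})$, the steps $i,\dots,j$ are $K^\kappa\delta$-regular, $S\le3$, and
\begin{align*}
|J_{ij}-G_{L_i,L_j}|\le2K^{2\kappa}\delta .
\end{align*}
\end{proposition}

\begin{proof}
Let $\eta:=K^\kappa\delta$ and $\vartheta:=K^{2\kappa}\delta$.

\step1{Euler scheme}
Let $\Gamma_l:=M_{\ell_{l+1}}-M_{\ell_l}$ and $\Pi_{ll'}:=(\id+\Gamma_{l'-1})\cdots(\id+\Gamma_l)$. Then $\E\Pi_{ll'}=\id$. Take $p=K^{\kappa/3}$. The It\^o equation gives
\begin{align*}
[\Gamma_l]_p\lesssim\sqrt p\,\delta\qquad\text{and}\qquad[G_{\ell_l,\ell_{l+1}}-\id-\Gamma_l]_p\lesssim p\delta^2 .
\end{align*}
We apply the martingale inequality $[\sum d_l]_p^2\lesssim p\sum[d_l]_p^2$ to $\Pi-\id$ and to $\Pi-G$. Since $p^2\delta^2(j-i)\ll1$, we obtain
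\begin{align*}
[\Pi_{ll'}-\id]_p\lesssim K^{-\kappa/6}\qquad\text{and}\qquad[\Pi_{ij}-G_{\ell_i,\ell_j}]_p\lesssim\delta .
\end{align*}
The scales $\ell_l$ and $L_l$ differ by $O(K^\kappa\delta^2)$ in the clock $\hat\tau$. Hence $[G_{\ell_i,\ell_j}-G_{L_i,L_j}]_p\lesssim K^{2\kappa/3}\delta$.

Let $\mathcal G$ be the event that the steps $i,\dots,j$ are $\eta$-regular, that $|\Gamma_l|\le\eta$ and $|\Pi_{ll'}|\le2$ throughout the block, and that $|\Pi_{ij}-G_{L_i,L_j}|\le\eta$. By Markov's inequality, Lemma \ref{lem:good} and Proposition \ref{prop:llt}, we have $\PP(\mathcal G^c)\lesssim K^2e^{-p}$. It remains to show that $E_{ll'}:=J_{ll'}-\Pi_{ll'}$ is bounded by $\vartheta$ for all subintervals $[l,l']$ of the block.

\step2{Lipschitz estimate}
Let $\mathcal G_{ll'}$ be the part of $\mathcal G$ on which $|E|\le\vartheta$ holds for all proper subintervals of $[l,l']$. We claim that for $b,b+h\in\mathcal G_{ll'}$,
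\begin{align}\label{Elip}
|E'_{ll'}-E_{ll'}|\la(\vartheta K^{-\kappa/2}+\eta)\|h\|_H+\eta .
\end{align}
To ease notation let $[l,l']=[i,j]$. Lemma \ref{lem:dipole} on $[i,j-1]$ and \eqref{onestep} give $S,S'\lesssim1$. By \eqref{overlap}, we have $\sum_l\delta\|h_l\|_H\la K^{-\kappa/2}\|h\|_H$. Let $U_l$ be the linear map $Z\mapsto\Pi'_{l+1,j}Z\Pi_{il}$. Then $|U_l|\le4$ and $|U_{l+1}-U_l|\lesssim\eta$. Lemma \ref{lem:resp} shows that, up to the error in \eqref{Elip},
\begin{align*}
J'_{ij}-J_{ij}\quad\text{equals}\quad\sum_{l=i+1}^{j-2}U_lZ_l(h),\qquad\text{whereas}\qquad\Pi'_{ij}-\Pi_{ij}=\sum_{l=i}^{j-1}U_l\Gamma_l(h).
\end{align*}
The difference of the two sums is ${\rm const}\int m(|\xi|)\,|\xi|^{-2}\widehat{Dh}(\xi)\,d\xi$, where
\begin{align*}
m(1/r):=\sum_{l=i+1}^{j-2}U_l\int_{t_l}^{t_{l+1}}\frac{ds}{r^2}\,e^{-s\bar\lambda(t_l)/r^2}-\sum_{l=i}^{j-1}U_l\,\frac{I(\ell_l<r\le\ell_{l+1})}{\hat\lambda(r^2-1)} .
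\end{align*}
By Cauchy--Schwarz, it is $\lesssim\eps\|h\|_H(\int|m(1/r)|^2\frac{dr}r)^{1/2}$.

For $K\ell_i\le r\le\ell_j/K$, only the $O(\ln K)$ indices $l$ with $|\ln(\ell_l/r)|\lesssim\ln K$ matter. On these, $U_l$ is constant up to $\tO(\eta)$. Also $\bar\lambda(t_l)=\hat\lambda(r^2-1)(1+\tO(\eta))$, by \eqref{slow} and admissibility. Since $\int_0^\infty r^{-2}e^{-s\hat\lambda/r^2}ds=1/\hat\lambda$, we get $|m|\la\eta/\lambda$ for these $r$. For all other $r$ we have $|m|\lesssim1/\lambda$, with polynomial decay outside $[\ell_i,\ell_j]$. Therefore
\begin{align*}
\eps^2\int|m(1/r)|^2\frac{dr}r\la\delta^2(\eta^2K+1)\lesssim\eta^2,
\end{align*}
which proves \eqref{Elip}.

\step3{Induction on the length}
We claim that $\PP(\mathcal G_{ll'}\cap\{|E_{ll'}|>\vartheta\})\lesssim\exp(-K^{\kappa/2})$. Suppose this holds for all proper subintervals. Considering a minimal subinterval on which the bound fails, we find $\PP(\mathcal G_{ll'}^c)\lesssim K^2e^{-p}$. By \eqref{meanJ}, we have $\E E_{ll'}=0$ and $[E_{ll'}]_2\lesssim K$. Now apply Lemma \ref{lem:elem} (f) with \eqref{Elip} and $v=K^{\kappa/4}$ to each entry. The resulting deviation is $\tO(\vartheta K^{-\kappa/4}+\eta K^{\kappa/4})\le\vartheta$, which closes the induction. A union bound over the subintervals finishes the proof.
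\end{proof}

\section{An a priori bound on the intermittency}\label{sec:apriori}

The next bound is far from the polynomial growth in $K$ that we are after. However, it is small enough to be absorbed by the failure probability in Proposition \ref{prop:block}.

\begin{proposition}\label{prop:apriori}
For all $\kappa>0$, $q<\infty$ and $0\le i\le j$, we have $[\,\|R_{ij}\|\,]_q\lesssim\exp(K_j^\kappa)$.
\end{proposition}

\begin{proof}
We may assume that $\kappa$ is small. In every environment, Lemma \ref{lem:elem} (c) gives
\begin{align}\label{trivial}
\|R_l\|\lesssim(1+K_l+Y)^C .
\end{align}

\step1{A deterministic estimate}
Suppose that $K:=K_i$ is large and $K_j\le3K$. Let $\mathcal G$ be the event that $\mathcal E_{A_2}\le\frac1{10}$ at all $t_l$ in the range, that all steps are $K^\kappa\delta$-regular, and that $|J_{ll'}|\le3$ whenever $l'-l\le K^{1-\kappa}$. By Lemma \ref{lem:good} and Proposition \ref{prop:block} with $\hat\lambda=\bar\lambda$, we have $\PP(\mathcal G)\ge\frac12$. We claim that for $b\in\mathcal G$ and $\|h\|_H\le K$,
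\begin{align}\label{greedy}
\ln\|R'_{ij}\|\le\tO\big(K^\kappa+\|h\|_H+K^{-1/4}\|h\|_H^2\big).
\end{align}

Call step $l$ \emph{exceptional} if $\|h_l\|_H>K^{1/8}$. By \eqref{overlap} there are $\tO(K^{-1/4}\|h\|_H^2)$ exceptional steps. By \eqref{trivial}, each of them contributes a factor at most $K^C$. By Lemma \ref{lem:comp} (i) and (iii), all other steps are $K^{-1/4}$-regular for $b'$.

We partition these other steps greedily into intervals of length at most $K^{1-\kappa}$ on which $\sum_l\delta\|h_l\|_H\le\ln^{-C_1}K$. A single step contributes at most $K^{-3/8}$ to this sum. Over the whole range the sum is $\tO(\|h\|_H)$, by \eqref{overlap}. Hence the number of intervals is bounded by the right-hand side of \eqref{greedy}.

For large $C_1$, Lemma \ref{lem:resp} gives $S'\le3+\frac12S'$ on each interval. So by Lemma \ref{lem:dipole} each interval contributes a bounded factor. This proves \eqref{greedy}.

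\step2{Borell's inequality}
By \cite{Borell}, the $H$-distance $d$ from the environment to $\mathcal G$ satisfies $\PP(d>v)\le e^{-v^2/2}$. Let $p\le K^\kappa$. On $\{d<K\}$ we use \eqref{greedy}; the quadratic term is harmless since $pK^{-1/4}\ln^CK\ll1$. On $\{d\ge K\}$, an event of probability at most $e^{-K^2/2}$, we use Cauchy--Schwarz and \eqref{trivial}, which gives $[\,\|R_{ij}\|\,]_{2p}\le e^{CK\ln K}$. Altogether,
\begin{align}\label{range}
[\,\|R_{ij}\|\,]_p\le\exp(K^{2\kappa})\qquad\text{for }p\le K^\kappa .
\end{align}

\step3{General ranges}
Split $[i,j]$ into ranges on which $2^m\le K_l<2^{m+1}$, and use H\"older's inequality with the exponents $p_m=4q(1+m^2)$. For large $m$, \eqref{range} applies. The remaining ranges contain a bounded number of steps, for which \eqref{trivial} suffices. We obtain the bound $C\exp(CK_j^{2\kappa})$, and $\kappa$ was arbitrary.
\end{proof}

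\section{Proofs of the Main Results}

Fix $x\ne0$, and set
\begin{align*}
\hat x:=\frac x{|x|},\qquad\mu(t):=P_t^*\frac{\delta_x-\delta_0}{|x|},\qquad y(t):=\pi\mu(t)=\frac{u(x,t)-u(0,t)}{|x|},\qquad t^x:=\max\{t,|x|^2\}.
\end{align*}
Since $\E y(t)=\hat x$, we have $[y(t)]_q\ge1$. We start the grid at $t_0:=\max\{1,|x|^2/\lambda(|x|^2)\}$, so that $K_0\sim K(|x|^2)$ and $\hat\tau(t_0)=\hat\tau(|x|^2)+\tO(\delta_0^2)$.

\begin{proposition}\label{prop:main}
Let $\hat\lambda$ be admissible, $q\ge1$ and $\alpha\in(0,\frac12)$. For $0\le t\le T$,
\begin{gather}
\big[y(T)-G_{\sqrt{1+|x|^2},\sqrt{1+T}}\,\hat x\big]_q\lesssim K(|x|^2)^{-\alpha}e^{\beta(\hat\tau(T^x)-\hat\tau(|x|^2))},\label{m1}\\
\ln[y(T)]_q-\ln[y(t)]_q=\beta\big(\hat\tau(T^x)-\hat\tau(t^x)\big)+O(K(t^x)^{-\alpha}).\label{m2}
\end{gather}
If $T\ge2t_0$ and $K(T)$ is large, then
\begin{align}\label{m3}
[y(t)-y(T)]_q\le\tfrac12[y(T)]_q\qquad\text{for }T/2\le t\le T .
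\end{align}
\end{proposition}

\begin{proof}
Fix $\kappa\in(0,\frac1{20})$ with $4\kappa\le\frac12-\alpha$, and let $L_j$ be as in Proposition \ref{prop:block}. We use Proposition \ref{prop:apriori} with the exponent $\kappa/10$. The norm of $\mu(t_j)$ is taken with $a=3$.

\step1{The initial time}
We claim that for every $q<\infty$,
\begin{align}\label{init}
[\,\|\mu(t_0)\|_0\,]_q\lesssim1\qquad\text{and}\qquad\sup_{t\le t_0}[y(t)-\hat x]_q\la\delta_0 .
\end{align}
If $t_0>1$, then $|x|\sim\ell_0$. The first bound follows from \eqref{near} on the event that step $0$ is regular, and from Lemma \ref{lem:elem} (c) on its complement or when $K_0$ is bounded. The second follows from $[\phi_t]_q\la\delta_0\ell_0$.

If $t_0=1$, then $|x|\lesssim1$. We use the interior gradient estimate for solutions of $(\partial_t-\mathcal L)v=g$ on nested parabolic cylinders of unit size:
\begin{align}\label{interior}
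\sup|\nabla v|\lesssim(1+\sup|b|)(\sup|v|+\sup|g|),
\end{align}
where the left supremum is over the smaller cylinder. For the first bound, apply it to $v=P_tf$ with $|f(z)|\le(1+|z|)^3$, and use Lemma \ref{lem:elem} (c). For the second, apply it to $\phi$, extended by zero to negative times, for which $g=b\,I(t>0)$.

\step2{Long waves are irrelevant}
Let $\mathcal F_L:=\sigma(b_L)$. We claim that for every $q<\infty$,
\begin{align}\label{adapted}
\big[y(t_j)-\E(y(t_j)|\mathcal F_{L_j})\big]_q\lesssim K_j^{-1}.
\end{align}
Let $b'$ arise from $b$ by resampling $b-b_L$, where $L=L_j$. By Jensen's inequality it suffices to estimate
\begin{align*}
y'(t_j)-y(t_j)=\pi R'_{0j}\big(\mu'(t_0)-\mu(t_0)\big)+\sum_{l<j}\pi R'_{l+1,j}(R_l'-R_l)R_{0l}\,\mu(t_0).
\end{align*}
Since $b-b_L$ has the law of $L^{-1}b(\cdot/L)$, the field $h=b'-b$ satisfies $|h(z)|\le\tilde YL^{-1}(1+|z|/L)$, where all moments of $\tilde Y$ are bounded. By Lemma \ref{lem:elem} (c) and (d), the norm of $R_l'-R_l$ from $a=3$ to $a=2$ has all moments $\lesssim K_j^C\ell_j/L=K_j^C\exp(-K_j^\kappa)$.

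The same bound holds for $\mu'(t_0)-\mu(t_0)$ with $a=2$. If $t_0=1$, this uses in addition \eqref{interior} for $P_t'f-P_tf$, which solves the primed equation with $g=h\cdot\nabla P_tf$. As $b'$ has the law of $b$, Proposition \ref{prop:apriori} applies to both $R$ and $R'$. Now \eqref{adapted} follows from H\"older's inequality and $j\lesssim K_j$.

\step3{Recursion over blocks}
Let $j_0:=0$ and $j_{m+1}:=j_m+\lceil K_{j_m}^{1-\kappa}\rceil$. We introduce
\begin{gather*}
y_m:=\E\big(y(t_{j_m})\,|\,\mathcal F_{L_{j_m}}\big),\qquad G_m:=G_{L_{j_m},L_{j_{m+1}}},\qquad\varrho_m:=K_{j_m}^{3\kappa-1/2},\\
a_m:=[y_m]_q\ge1,\qquad N_m:=[\,\|\mu(t_{j_m})\|_{j_m}\,]_q\ge1 .
\end{gather*}
Let $\Delta_m\lesssim K_{j_m}^{-\kappa}$ be the length of $[L_{j_m},L_{j_{m+1}}]$ in the clock $\hat\tau$. Since $K_{j_{m+1}}-K_{j_m}\sim K_{j_m}^{1-\kappa}$, we have
\begin{align}\label{sumrho}
\sum_{m'\ge m}\varrho_{m'}\lesssim K_{j_m}^{-\alpha}\lesssim(1+m)^{-\alpha}.
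\end{align}

On the event of Proposition \ref{prop:block}, Lemma \ref{lem:dipole} gives
\begin{align*}
|y(t_{j_{m+1}})-G_my(t_{j_m})|+\|(\id-\iota_{j_{m+1}}\pi)\mu(t_{j_{m+1}})\|_{j_{m+1}}\lesssim\varrho_m\|\mu(t_{j_m})\|_{j_m}.
\end{align*}
With $K=K_{j_m}$, Proposition \ref{prop:apriori} and \eqref{init} show that the complementary event contributes at most $C\exp(CK^{\kappa/10}-K^{\kappa/4}/(2q))\lesssim\varrho_m$ to the $L^q$ norm of the left-hand side. Together with \eqref{adapted}, we obtain
\begin{align}\label{rec}
y_{m+1}=G_my_m+e_m,\qquad[e_m]_q\lesssim\varrho_mN_m,\qquad N_{m+1}\lesssim a_{m+1}+\varrho_mN_m .
\end{align}
When $K$ is bounded, \eqref{rec} follows from Proposition \ref{prop:apriori} alone. By construction, $e_m$ is $\mathcal F_{L_{j_{m+1}}}$-measurable and $G_m$ is independent of $y_m$. In particular, \eqref{momF} gives $[G_my_m]_q=e^{\beta\Delta_m}a_m$.

We claim that $N_m\lesssim a_m$. Let $\bar a_m:=\max_{m'\le m}a_{m'}$. By \eqref{init}, \eqref{sumrho} and the last item of \eqref{rec}, we have $N_m\lesssim\bar a_m$. Hence
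\begin{align*}
|a_{m+1}-e^{\beta\Delta_m}a_m|\le C_2\varrho_m\bar a_m .
\end{align*}
By \eqref{sumrho} there is a constant $m_1$ with $C_2\sum_{m\ge m_1}\varrho_m\le\frac12$, and then $\bar a_{m_1}\lesssim1$. For $m_1\le m'\le m$ we get $a_m\ge a_{m'}-\frac12\bar a_m$. Thus $\bar a_m\le2a_m+\bar a_{m_1}\lesssim a_m$, which proves the claim. Consequently,
\begin{align}\label{logrec}
[e_m]_q\lesssim\varrho_ma_m\qquad\text{and}\qquad\ln a_{m+1}=\ln a_m+\beta\Delta_m+O(\varrho_m).
\end{align}

\step4{Conclusion}
Let $t_j\le T<t_{j+1}$ and $j_m\le j<j_{m+1}$. We repeat the argument for \eqref{rec} on the incomplete block, using \eqref{onestep} for the incomplete step. This gives
\begin{align}\label{last}
[y(T)-G_{L_{j_m},L_j}y_m]_q\lesssim\varrho_ma_m .
\end{align}
The scales $L_j$ and $\sqrt{1+T}$ differ by $O(K_j^{\kappa-1})$ in the clock $\hat\tau$. So \eqref{m2} follows from \eqref{last}, \eqref{logrec} and \eqref{sumrho}, and from \eqref{init} for times before $t_0$. The interval $[T/2,T]$ meets at most two blocks, and on a block $[G-\id]_q\lesssim K^{-\kappa/2}$. Hence \eqref{m3} follows from \eqref{rec} and \eqref{last}.

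Unrolling \eqref{rec} yields
\begin{align*}
G_{L_{j_m},L_j}y_m=G_{L_0,L_j}y_0+\sum_{m'<m}G_{L_{j_{m'+1}},L_j}e_{m'} .
\end{align*}
In each term the matrix is independent of the vector, so \eqref{momF} computes its $L^q$ norm. By \eqref{init}, \eqref{logrec} and \eqref{sumrho},
\begin{align*}
[y(T)-G_{L_0,L_j}\hat x]_q\lesssim K_0^{-\alpha}e^{\beta(\hat\tau(T)-\hat\tau(t_0))}.
\end{align*}
It remains to move the endpoints $L_0,L_j$ to $\sqrt{1+|x|^2},\sqrt{1+T}$. They move by $O(K_0^{\kappa-1})$ in the clock $\hat\tau$. By the independence of increments, this causes a relative error $O(K_0^{(\kappa-1)/2})$. This proves \eqref{m1} for $T\ge t_0$. For $T\le t_0$ it follows from \eqref{init}.
\end{proof}

\subsection{Identification of the diffusivity}
We have $y(T)=\int_0^1Du(sx,T)\hat x\,ds$, and by \eqref{m2} its moments are bounded uniformly in $x$. Hence $y(T)\to Du(0,T)\hat x$ in every $L^q$ as $|x|\downarrow0$, and \eqref{m2} extends to $x=0$.

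\begin{lemma}\label{lem:ident}
The function $\lambda$ is admissible.
\end{lemma}

\begin{proof}
Let $\alpha\in(0,\frac12)$ and $g(t):=\frac1n\E|\nabla u(0,t)|^2$. Apply \eqref{m2} with $\hat\lambda=\bar\lambda$, $x=0$ and $q=2$, so that $\beta=\frac12$. By isotropy,
\begin{align*}
\ln g(T)-\ln g(t)=\hat\tau(T)-\hat\tau(t)+O(K(t)^{-\alpha})\qquad\text{for }t\le T .
\end{align*}
In particular, for large $K=K(T)$ we have $g(t)=g(T)(1+O(K^{-\alpha}))$ on $[T/K^2,T]$. Inserting this into \eqref{energy} and using \eqref{slow} gives $\ln\bar\lambda(T)=\ln g(T)+O(K(T)^{-\alpha})$. For bounded $K$ this relation is trivial. Hence $\ln\bar\lambda-\hat\tau$ converges to a limit $w$ as $t\uparrow\infty$, and
\begin{align*}
\ln\bar\lambda(t)=\hat\tau(t)+w+O(K(t)^{-\alpha})\qquad\text{for all }t\ge0 .
\end{align*}
Therefore $z:=e^{2(\hat\tau+w)}$ satisfies
\begin{align*}
\frac{dz}{dK}=\eps^2\frac z{\bar\lambda^2}=\eps^2(1+O(K^{-\alpha})),\qquad z|_{t=0}=1+O(K(0)^{-\alpha}).
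\end{align*}
Since $\eps^2K(0)=1$, integration gives $z=\eps^2K(1+O(K^{-\alpha}))=\lambda^2(1+O(K^{-\alpha}))$. Thus $\bar\lambda/\lambda=1+O(K^{-\alpha})$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:ident}, we may apply Proposition \ref{prop:main} with $\hat\lambda=\lambda$. Then $G$ is the process \eqref{defG}, and $e^{\hat\tau(T^x)-\hat\tau(|x|^2)}=\rho$. So \eqref{main1} is \eqref{m1} with $\alpha=\frac{1-\kappa}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $y(0)=\hat x$, the identity \eqref{main2} is \eqref{m2} with $\hat\lambda=\lambda$ and $t=0$. The statement on $Du$ is the case $x=0$.

Now let $q=2p$. The upper bound in \eqref{main3} follows from \eqref{main2} and Minkowski's inequality, because $\rho$ increases with $T$. For the lower bound we use
\begin{align*}
\fint_0^T|y(t)|^2dt\ge\frac12\Big|\fint_{T/2}^Ty(t)\,dt\Big|^2 .
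\end{align*}
If $T\ge2t_0$ and $K(T)$ is large, then by \eqref{m3} and \eqref{main2} the last average has $L^q$ norm at least $\frac12[y(T)]_q\gtrsim\rho^\beta$. Otherwise $\rho\sim1$, and it suffices to note that the average has expectation $\hat x$. Finally, $q\beta=\frac{p(2p+n)}{n+2}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:elem}}\label{app}

(a) The drift does not contribute to $\frac d{dt}\|P_tf\|_p^p$. This gives the contraction property and the energy estimate. Nash's argument \cite{Nash} then gives the kernel bound.

\medskip

(b) This is Ottaviani's argument. Let $\varpi$ be the probability that the process started at $y$ reaches distance $2R$ by time $t$. The strong Markov property gives $\frac34\varpi\le\mathbf P^y(|X_t-y|\ge R)\le\frac14$. Reaching distance $2mR$ requires $m$ such excursions in a row.

\medskip

(c) We follow \cite{Nash}. Suppose first that $\Psi$ is smooth, compactly supported and bounded by $\Lambda-1$. Let $\mathcal S(t)$ be the entropy $-\int p_t\ln p_t$ of $p_t=p_t(x,\cdot)$, and let $\mathcal M(t):=\mathbf E^x|X_t-x|$. Then
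\begin{align*}
\mathcal M'\lesssim\Lambda\int|\nabla p_t|\le\Lambda\sqrt{\mathcal S'}\qquad\text{and}\qquad\tfrac n2\ln t-C\le\mathcal S\le n\ln\mathcal M+C .
\end{align*}
Hence $\mathcal M(t)-\mathcal M(t/2)\lesssim\Lambda\sqrt t\,\ln^{1/2}(C\mathcal M(t)/\sqrt t)$. Taking the supremum of $\mathcal M(t)/\sqrt t$ over a bounded time interval gives $\mathcal M(t)\lesssim\Lambda^2\sqrt t$. By (b),
\begin{align*}
\mathbf P^x\big(\sup_{s\le t}|X_s-x|\ge R\big)\le3\exp\big(-R/(C\Lambda^2\sqrt t)\big).
\end{align*}
For general $\Psi$ we cut off outside $B_R(x)$, which does not affect this probability. So the bound holds with $\Lambda=1+Y\ln(e+|x|+2R)$. If $R$ is $v\ge1$ times the right-hand side of (c), the probability is $\lesssim e^{-\sqrt v/C}$.

\medskip

(d) By Girsanov's theorem, the relative entropy of the two path laws is at most $\frac14\mathbf E^x\int_0^t|h|^2(X_s)ds$. It dominates the squared Hellinger distance, so Cauchy--Schwarz gives the first claim. The second follows from the first, Cauchy--Schwarz, and
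\begin{align*}
\int|h|^2P_s^*|\zeta|\le\|h\|_n^2\|\zeta\|_{\frac n{n-2}}\lesssim r^{-2}\|h\|_n^2 .
\end{align*}

\medskip

(e) We have $\E|\Psi(y)|^2\lesssim\eps^2\ln(e+|y|)$, and $\nabla\Psi$ is a smooth stationary Gaussian field. A union bound over unit cubes gives the tails of $Y$. The bound on $\|h\|_n$ is the embedding $\dot H^{n/2-1}\subset L^n$. The remaining bounds follow from Cauchy--Schwarz and Plancherel's identity in Fourier space.

\medskip

(f) Let $m$ be a median of $\Phi$ conditioned on $\mathcal G$. Both $\mathcal G\cap\{\Phi\le m\}$ and $\mathcal G\cap\{\Phi\ge m\}$ have probability at least $\frac38$. By Borell's inequality \cite{Borell}, the $H$-distance to either set exceeds $v+C$ with probability at most $e^{-v^2/2}$. This gives the claim with $m$ in place of $\E\Phi$. Integrating the tail and using $|m|\lesssim[\Phi]_2$, we get $|m-\E\Phi|\lesssim\alpha+\alpha'+[\Phi]_2\PP(\mathcal G^c)^{1/2}$. \qed

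\end{document}
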